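# Sharp constants in the Clouâtre–Ostermann–Ransford problem and the failure of the complete conjecture for uniform algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\theta$ be a bounded unital homomorphism from a uniform algebra into $B(H)$, let $\alpha$ be a bounded unital antilinear map, and let $\Phi=\frac12(\theta+\theta(\alpha(\cdot))^*)$. Badea, O'Loughlin and Virtanen proved that $\|\Phi\|\le1$ implies $\|\theta\|\le2$. We study the matrix-valued form of their theorem. If $\|\Phi\|_{cb}\le 1$ and $\|\alpha\|\le M$, the best bound for $\|\theta\|_{cb}$ is exactly $1+\sqrt{1+M}$ whenever $M\ge 9/5$. For $M=1$ it lies between $67/32$ and $\sqrt{27/5}$. This disproves the complete Clouâtre–Ostermann–Ransford conjecture for uniform algebras and improves the known upper bound $1+\sqrt2$. We also prove that the scalar theorem holds for an arbitrary antilinear map $\alpha$, with the sharp constant $3$.

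## 1. Introduction

Given a unital homomorphism $\theta:A\to B(H)$ and an antilinear map $\alpha:A\to A$, put
$$\Phi(f)=\tfrac12\bigl(\theta(f)+\theta(\alpha f)^*\bigr).$$
Unless stated otherwise, $A$ is a uniform algebra and $\theta$ is bounded.

### Known results

*Scalar bounds.* Suppose $\|\Phi\|\le1$. For contractive $\alpha$ the sharp bound is $\|\theta\|\le1+\sqrt2$ [RS, COR]. Clouâtre, Ostermann and Ransford conjectured the bound $2$ when $\alpha$ is also unital. After the proofs of Crouzeix's conjecture in [J, LS], Badea, O'Loughlin and Virtanen [BOV] proved this for every bounded unital $\alpha$. Åhag, Czyż and Virtanen [ACV] removed the boundedness assumptions. They also treated homomorphisms with commutative range on Banach algebras satisfying von Neumann's inequality. Each of these bounds assumes that $\alpha$ is contractive or unital.

*Complete bounds.* The complete conjecture [COR, Conjecture 6.1] asserts that $\|\theta\|_{cb}\le2$ if $\alpha$ is a unital complete contraction and $\|\Phi\|_{cb}\le1$. For uniform algebras it is Conjecture 1.1(ii) of [HM]. The following is known.

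- The bound $1+\sqrt2$ holds [COR].
- The conjecture is true if $\alpha$ is scalar-valued [HM].
- For uniform algebras and their quotients, the bound $2$ holds on rows and columns, and $\|\theta\|_{cb}\le 2$ if $\dim H\le3$. No bound on $\alpha$ is needed [ACV].
- The conjecture fails for a noncommutative operator algebra [ACV]. In that example $\theta$ has noncommutative range, and even the scalar bound fails.
- The complete Crouzeix conjecture, which motivated it, is true [O]. See [PT] for extensions.

To my knowledge, the conjecture has remained open for uniform algebras, with $1+\sqrt2$ as the best upper bound.

### New results

For $M\ge1$, let $K(M)$ be the supremum of $\|\theta\|_{cb}$ over all uniform algebras $A$ and all $H,\theta,\alpha$ with
$$\alpha(1)=1,\qquad \|\alpha\|\le M,\qquad \|\Phi\|_{cb}\le1 .$$
On a uniform algebra, a contractive $\alpha$ is completely contractive (Section 2). So the conjecture predicts $K(1)=2$.

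**Theorem A.** *For every $M\ge 9/5$,*
$$K(M)=1+\sqrt{1+M}.$$
*The supremum is approached with $\dim H<\infty$.*

The upper bound is the argument of [RS]; the new assertion is its sharpness. In particular, unlike the scalar, row and column bounds, no complete bound can be independent of $\|\alpha\|$.

**Theorem B.** *We have*
$$2.09375=\frac{67}{32}\le K(1)\le\sqrt{\frac{27}{5}}=2.3237\ldots$$
*The lower bound is approached with $\dim H<\infty$ and $\alpha$ multiplicative. Hence the complete Clouâtre–Ostermann–Ransford conjecture is false for uniform algebras, and the bound $1+\sqrt2$ is not optimal.*

**Theorem C.** *Let $A$ be a unital Banach algebra, $\theta:A\to B(H)$ a unital homomorphism with commutative range, and $\alpha:A\to A$ any antilinear map. Neither map is assumed bounded. Suppose that $\|2\Phi\|\le\rho$, where $\rho>0$.*

*(a) We have $\|\theta\|\le1+\rho$. This is sharp for every $\rho$, even for the bidisc algebra and bounded $\alpha$.*

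*(b) If $2\Phi(1)=\rho I$ and $A$ satisfies von Neumann's inequality, then*
$$\|\theta\|\le\max\Bigl\{\rho,\ \tfrac12\bigl(1+\sqrt{1+4\rho}\bigr)\Bigr\}.$$

For $\rho=2$, part (a) removes both hypotheses on $\alpha$ from the theorem of [BOV], with sharp constant $3$, and part (b) recovers that theorem. For $\rho<2$, part (b) lowers the constant $1+\sqrt{\rho/2}$ of [LS, Remark 2(ii)].

The main tool is Proposition 4, which turns a noncommutative $2\times2$ model into a homomorphism of a uniform algebra in many variables. I do not determine $K(M)$ for $1\le M<9/5$, and the examples do not settle the complete conjecture for the disc algebra.

## 2. The upper bound in Theorem A

We use the same letter for a linear map and its matrix amplifications. For $F=[f_{pq}]\in M_k(A)$, put $\widetilde F=[\alpha f_{qp}]$. For each point $\xi$ of the underlying space, $f\mapsto\overline{(\alpha f)(\xi)}$ is a linear functional of norm at most $\|\alpha\|$. Its cb norm is therefore at most $\|\alpha\|$. Hence $\|\alpha\|_{cb}=\|\alpha\|$, and
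$$\|\widetilde F\|\le\|\alpha\|\,\|F\|,\qquad 2\Phi(F)=\theta(F)+\theta(\widetilde F)^*. \tag{1}$$

Suppose $\|\alpha\|\le M$ and $\|\Phi\|_{cb}\le1$. Let $\kappa_k<\infty$ be the norm of $\theta$ on $M_k(A)$. For $\|F\|\le1$ and $T=\theta(F)$ we have, as in [RS, COR],
$$TT^*T=2T\Phi(F)^*T-\theta(F\widetilde FF).$$
Thus $\kappa_k^3\le2\kappa_k^2+M\kappa_k$, and so
$$K(M)\le1+\sqrt{1+M}. \tag{2}$$

## 3. Three lemmas

Let $\Omega_m$ be the set of pairs $(U,V)$ of contractive $m\times m$ matrices. Let $A_m\subset C(\Omega_m)$ be the closure of the holomorphic polynomials in their entries. Write $\mathcal P_n$ for the homogeneous polynomials of degree $n$. The homogeneous parts of $f\in A_m$ are
$$f_n(\xi)=\int_{\mathbb T}f(z\xi)\,\bar z^n\,\frac{|dz|}{2\pi},$$
and each map $f\mapsto f_n$ is completely contractive.

Let $\mathbb E$ denote Haar integration over pairs of unitaries, and let $L^2$ be the corresponding Hilbert space. Its norm $\|\cdot\|_2$ is a norm on polynomials. Polynomials of different bidegrees in $(U,V)$ are orthogonal, and $\mathbb Ef=f(0)$ for $f\in A_m$.

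We use the Weingarten formula and its first-order asymptotics [CS], applied to $U$ and $V$ separately. Let $e_1,\dots,e_n$ and $w_1,\dots,w_n$ be letters from $\{U,V\}$, and let
$$\Sigma=\{\sigma\in S_n:\ e_{\sigma(l)}=w_l\text{ for all }l\}.$$
For $m\ge n$,
$$\mathbb E\prod_{l=1}^n(e_l)_{a_lb_l}\overline{(w_l)_{c_ld_l}}
=m^{-n}\sum_{\sigma,\tau\in\Sigma}\omega_{\sigma\tau}\prod_{l=1}^n\delta_{a_{\sigma(l)},c_l}\,\delta_{b_{\tau(l)},d_l}. \tag{3}$$
Here $\omega_{\sigma\tau}=\delta_{\sigma\tau}+O_n(1/m)$ does not depend on the matrix indices.

**Lemma 1 (asymptotic factorisation).** *Let $i,j\ge1$ and $n=i+j$. Let $W'=w_1^*\cdots w_i^*$ and $W''=w_{i+1}^*\cdots w_n^*$, with each $w_l\in\{U,V\}$. For $m\ge m_0(n)$, all $g\in\mathcal P_i\otimes\mathbb C^m$ and $v\in\mathcal P_j\otimes\mathbb C^m$ satisfy*
$$\bigl|\mathbb E(g^{\mathsf T}W'W''v)-\mathbb E(g^{\mathsf T}W')\,\mathbb E(W''v)\bigr|\le\frac{C_n}{m}\|g\|_2\|v\|_2 .$$

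*Proof.* By orthogonality, and at the cost of changing $C_n$, we may assume that $g$ and $v$ are bihomogeneous of norm one. For suitable letters $e_1,\dots,e_n$, write their coordinates as
$$g_p=\sum_{a,b}\hat g(p;a_1,b_1,\dots,a_i,b_i)\prod_{l\le i}(e_l)_{a_lb_l},$$
$$v_q=\sum_{a,b}\hat v(q;a_{i+1},b_{i+1},\dots,a_n,b_n)\prod_{l>i}(e_l)_{a_lb_l}.$$
Choose each tensor symmetric under permutations of those pairs $(a_l,b_l)$ that carry the same letter.

Expand $\|g\|_2^2$ by (3). The terms with $\sigma=\tau$ equal $m^{-i}\omega_{\sigma\sigma}\|\hat g\|^2$, where the norm is Euclidean. The other terms have modulus at most $m^{-i}|\omega_{\sigma\tau}|\,\|\hat g\|^2$. The same applies to $v$. Thus, for large $m$,
$$\|\hat g\|\le2m^{i/2},\qquad\|\hat v\|\le2m^{j/2}.$$

We have
$$(W'W'')_{pq}=\sum_{k_1,\dots,k_{n-1}}\prod_l\overline{(w_l)_{k_lk_{l-1}}},\qquad k_0=p,\quad k_n=q.$$
So (3) gives
$$\mathbb E(g^{\mathsf T}W'W''v)=m^{-n}\sum_{\sigma,\tau\in\Sigma}\omega_{\sigma\tau}I_{\sigma\tau}, \tag{4}$$
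where $I_{\sigma\tau}$ is the sum of $\hat g\,\hat v$ over all indices satisfying
$$p=b_{\tau(1)},\qquad a_{\sigma(l)}=b_{\tau(l+1)}\ \ (1\le l<n),\qquad a_{\sigma(n)}=q .$$

These $n+1$ equations pair off the $2n+2$ indices. Let $s$ be the number of pairs that join an index of $\hat g$ to an index of $\hat v$. Since $\hat g$ has $2i+1$ indices, $s$ is odd. Each of the other $n+1-s$ pairs is a partial trace within one tensor, which multiplies its Euclidean norm by at most $\sqrt m$. By the Cauchy–Schwarz inequality,
$$m^{-n}|I_{\sigma\tau}|\le m^{-n}m^{(n+1-s)/2}\|\hat g\|\|\hat v\|\le4m^{(1-s)/2}.$$
Therefore the terms of (4) with $\sigma\ne\tau$ or $s\ge3$ contribute $O_n(1/m)$.

If $\sigma=\tau$, then $s$ counts the changes of tensor along the sequence $p,\sigma(1),\dots,\sigma(n),q$. Hence $s=1$ exactly when $\sigma$ belongs to the set $\Sigma_0$ of elements of $\Sigma$ preserving $\{1,\dots,i\}$. Thus (4) equals
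$$m^{-n}\sum_{\sigma\in\Sigma_0}I_{\sigma\sigma}+O_n(1/m).$$

Finally, applying (3) to each factor gives
$$\mathbb E(g^{\mathsf T}W')\,\mathbb E(W''v)=m^{-n}\sum_{\sigma,\tau\in\Sigma_0}\bigl(\delta_{\sigma\tau}+O_n(1/m)\bigr)I_{\sigma\tau}.$$
This has the same main term, with error $O_n(1/m)$. ∎

**Lemma 2 (small perturbations).** *Let $\mathcal S:A_m\to B(H)$ be linear, with $\mathcal S(f)=\sum_{n=1}^{d-1}\mathcal S(f_n)$ and $\|\mathcal S\|_{cb}\le1/(2d)$. Then $\Xi(f)=f(0)I+\mathcal S(f)$ is completely contractive.*

*Proof.* We first show that $\operatorname{Re}G\ge0$ implies $\operatorname{Re}\Xi(G)\ge0$ for $G\in M_k(A_m)$. After adding $\varepsilon I$ and applying a congruence by a constant matrix, we may assume $\operatorname{Re}G(0)=I$. For $n\ge1$,
$$G_n(\xi)=2\int_{\mathbb T}\bar z^n\operatorname{Re}G(z\xi)\,\frac{|dz|}{2\pi}.$$
The density $\operatorname{Re}G(z\xi)$ is positive with integral $I$, so $\|G_n\|\le2$. Hence $\|\mathcal S(G)\|\le1$ and $\operatorname{Re}\Xi(G)\ge0$.

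If $\|F\|\le1$, apply this to $G=\begin{pmatrix}I&2F\\0&I\end{pmatrix}$ to obtain $\|\Xi(F)\|\le1$. ∎

The next lemma is the classical unboundedness of triangular truncation.

**Lemma 3.** *For $t,\varepsilon>0$ there are $d\ge2$ and $\Delta\in M_d$ with $\Delta^d=0$, $\|\Delta\|=t$ and $\|\operatorname{Im}\Delta\|\le\varepsilon$.*

*Proof.* Let $N_{jk}=1/(k-j)$ for $j<k$, and $N_{jk}=0$ otherwise. Hilbert's inequality gives $\|N-N^*\|\le\pi$. Testing on the constant vector gives $\|N\|\ge\log d-1$. Take $\Delta=tN/\|N\|$ with $d$ large. ∎

## 4. From a noncommutative model to a uniform algebra

Fix $\kappa,b>0$ with $\kappa b\le1$. Let $\nu$ be a complex measure on $\overline{\mathbb D}^{\,2}$ with $\int d\nu=1$ and total variation $\|\nu\|$. Put
$$T=\begin{pmatrix}0&b\\ \kappa&0\end{pmatrix},\qquad
T_{\zeta,\eta}=\begin{pmatrix}0&\eta\kappa\\ \zeta b&0\end{pmatrix},\qquad
B_n=\int T_{\zeta,\eta}^{\,n}\,d\nu(\zeta,\eta).$$
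Since $T^2=\kappa bI$ and $T_{\zeta,\eta}^2=\zeta\eta\kappa bI$, the number $c_0=\sup_n(\|T^n\|+\|B_n\|)$ is finite.

Define
$$(\alpha f)(U,V)=\overline{\int f(\zeta V^*,\eta U^*)\,d\nu(\zeta,\eta)} . \tag{5}$$
This map preserves each $\mathcal P_n$. It is a unital antilinear map of $A_m$ into itself, with $\|\alpha\|\le\|\nu\|$ and $(\alpha f)(0)=\overline{f(0)}$.

**Proposition 4.** *Suppose that*
$$h(z):=I+\operatorname{Re}\sum_{n\ge1}z^n(T^n+B_n)\ge0\qquad(|z|<1). \tag{6}$$
*Then for each $\kappa'<\kappa$ there are $m$, a finite-dimensional Hilbert space $H$, and a bounded unital homomorphism $\theta:A_m\to B(H)$ such that, with $\alpha$ as in (5),*
$$\|\Phi\|_{cb}\le1,\qquad\|\theta\|_{cb}>\kappa'.$$

*Proof.* Choose $t\in(0,1)$ with $t\kappa>\kappa'$, and put $\gamma=(1-t)/4$. By Lemma 3, choose $\Delta\in M_d$ with
$$\Delta^d=0,\qquad\|\Delta\|=t,\qquad c_0(1-t)^{-2}\|\operatorname{Im}\Delta\|\le\gamma .$$
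We will later choose $\delta\in(0,1)$ small and then $m$ large. Constants $C$ below do not depend on $\delta$ or $m$.

For an off-diagonal matrix $X=\begin{pmatrix}0&x_{12}\\x_{21}&0\end{pmatrix}$, write
$$\widehat X(U,V)=\begin{pmatrix}0&x_{12}V^*\\x_{21}U^*&0\end{pmatrix}.$$
On $\mathcal E=\mathbb C^2\otimes\mathbb C^m\otimes\mathbb C^d$ put $L=\widehat T\otimes\Delta$. Define a unital linear map $\vartheta:A_m\to B(\mathcal E)$ by
$$\vartheta(f)=\sum_{n=0}^{d-1}\mathbb E(fL^n)=\sum_{n=0}^{d-1}\mathbb E(f_nL^n).$$
Steps 1 and 2 show that $\vartheta$ has the required properties, except for multiplicativity. Steps 3–5 repair this.

**Step 1: the cb norm of $\vartheta$ is large.** Let $F(U,V)=U^{\mathsf T}$, an element of $M_m(A_m)$ of norm one. In terms of matrix units,
$$\vartheta(F_{pq})=\frac\kappa m\,e_{21}\otimes e_{pq}\otimes\Delta .$$
Since $\|\sum_{p,q}e_{pq}\otimes e_{pq}\|=m$, we get
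$$\|\vartheta(F)\|=t\kappa. \tag{7}$$

**Step 2: the symmetrisation of $\vartheta$ has a strictly positive density.** The substitution $(U,V)\mapsto(V^*,U^*)$ preserves Haar measure and turns $(\widehat T)^*$ into $\widehat T_{1,1}$. Hence
$$\vartheta(\alpha f)^*=\sum_n\int\mathbb E\bigl[f(\zeta U,\eta V)\,\widehat T_{1,1}^{\,n}\bigr]d\nu\otimes\Delta^{*n}
=\sum_n\int\mathbb E\bigl[f\,\widehat T_{\zeta,\eta}^{\,n}\bigr]d\nu\otimes\Delta^{*n}.$$
The second equality follows from the orthogonality of different bidegrees. Put
$$Y=\sum_{n\ge1}\Bigl(\widehat T^{\,n}\otimes\Delta^n+\int\widehat T_{\zeta,\eta}^{\,n}\,d\nu\otimes\Delta^{*n}\Bigr),\qquad \mu=I+\operatorname{Re}Y .$$
The polynomial $Y^*$ is holomorphic and vanishes at $0$, so $\mathbb E(fY^*)=0$. Therefore
$$\tfrac12\bigl(\vartheta(f)+\vartheta(\alpha f)^*\bigr)=\mathbb E(f\mu). \tag{8}$$

We claim that $\mu\ge\gamma I$ at every pair of unitaries $(U,V)$. Choose a unitary $Z$ with $Z^2=V^*U^*$, and let $\mathcal U=I\oplus VZ$. Then $\mathcal U^*\widehat X\,\mathcal U=X\otimes Z$ for every off-diagonal $X$. So $\mu$ is unitarily equivalent to
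$$I+\operatorname{Re}\sum_{n\ge1}\bigl(T^n\otimes Z^n\otimes\Delta^n+B_n\otimes Z^n\otimes\Delta^{*n}\bigr).$$

Replace both $\Delta$ and $\Delta^*$ in this expression by $\operatorname{Re}\Delta$. The change has norm at most
$$c_0\sum_{n\ge1} nt^{n-1}\|\operatorname{Im}\Delta\|\le\gamma.$$
The matrix $Z\otimes\operatorname{Re}\Delta$ is normal, with norm at most $t$. So the new expression is unitarily equivalent to a direct sum of values $h(z)$ with $|z|\le t$. By (6), $h(0)=I$ and Harnack's inequality, these values satisfy $h(z)\ge\frac{1-t}{1+t}I\ge2\gamma I$. This proves the claim.

**Step 3: the homomorphism.** Let
$$\mathcal N=\bigoplus_{j=0}^{d-1}\mathcal P_j\otimes\mathcal E\subset L^2\otimes\mathcal E .$$
For $v=\sum_j v_j\in\mathcal N$, define
$$\theta(f)v=\sum_{i+j<d}f_iv_j,\qquad \Pi v=\sum_j\mathbb E(L^jv_j),\qquad Dv=\sum_j\delta^{j+1}v_j .$$
Let $H$ be the vector space $\mathcal N$ with the new Hilbert norm
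$$\|v\|_H^2=\|\Pi v\|^2+\|Dv\|_2^2 .$$
Then $\iota v=(\Pi v,Dv)$ is an isometry from $H$ into $\mathcal E\oplus\mathcal N$.

The operator $\theta(f)$ is multiplication by $f$ modulo terms of degree at least $d$. So $\theta$ is a bounded unital homomorphism.

For constant $v\in\mathcal E$ we have $\Pi\theta(f)v=\vartheta(f)v$ and $\|v\|_H^2=(1+\delta^2)\|v\|^2$. By (7),
$$\|\theta\|_{cb}\ge\frac{t\kappa}{\sqrt{1+\delta^2}} . \tag{9}$$

**Step 4: comparison of $\theta$ and $\vartheta$.** Put $\mathcal R(f)=\Pi\theta(f)-\vartheta(f)\Pi$, an operator from $H$ to $\mathcal E$. Then
$$\mathcal R(f)v=\sum_{\substack{i,j\ge1\\ i+j<d}}\Bigl(\mathbb E(f_iL^{i+j}v_j)-\mathbb E(f_iL^i)\,\mathbb E(L^jv_j)\Bigr).$$
Indeed, the terms with $i=0$ or $j=0$ cancel, and those with $i+j\ge d$ contain the factor $\Delta^{i+j}=0$.

Let $Q_i$ be the orthogonal projection of $L^2\otimes\mathcal E$ onto $\{\bar p:p\in\mathcal P_i\}\otimes\mathcal E$. Set
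$$\Gamma_{ij}v_j=Q_i(L^{i+j}v_j)-L^i\,\mathbb E(L^jv_j).$$
We have $L^n=\widehat T^{\,n}\otimes\Delta^n$, and each nonzero block of $\widehat T^{\,n}$ is a constant times a word in $U^*,V^*$. So Lemma 1, applied to each block and tensored with $\Delta^{i+j}$, gives
$$\|\Gamma_{ij}v_j\|_2\le \frac Cm\|v_j\|_2$$
for large $m$. Since $\|v_j\|_2\le\delta^{-d}\|v\|_H$, the operator $\Gamma v=\sum_{i,j}\Gamma_{ij}v_j$ from $H$ to $L^2\otimes\mathcal E$ has norm at most $C\delta^{-d}/m$.

Now $\mathcal R(f)v=\mathbb E(f\,\Gamma v)$. Multiplication on $L^2\otimes\mathcal E$ is a completely contractive representation of $A_m$, and $\mathbb E:L^2\otimes\mathcal E\to\mathcal E$ is a contraction. Hence
$$\|\mathcal R\|_{cb}\le C\delta^{-d}/m .$$

Also $D\theta(f)=\bigl(f(0)I+\chi(f)\bigr)D$, where $\chi(f)$ is the compression to $\mathcal N$ of multiplication by $\sum_{i=1}^{d-1}\delta^if_i$. Thus $\|\chi\|_{cb}\le d\delta$. Writing $\theta(f)=\iota^*\iota\,\theta(f)$, we obtain
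$$\theta(f)=\iota^*\bigl(\vartheta(f)\oplus f(0)I\bigr)\iota+\mathcal S_0(f),\qquad
\|\mathcal S_0\|_{cb}\le d\delta+C\delta^{-d}/m, \tag{10}$$
where $\mathcal S_0(f)$ depends only on $f_1,\dots,f_{d-1}$.

**Step 5: conclusion.** Put $\mu_1=\iota^*(\mu\oplus I)\iota$. Then $\mu_1\ge\gamma I$ and $\mathbb E\mu_1=I$. By (8) and (10),
$$\Phi(f)=\mathbb E(f\mu_1)+\mathcal S(f),\qquad \mathcal S(f)=\tfrac12\bigl(\mathcal S_0(f)+\mathcal S_0(\alpha f)^*\bigr).$$
Since $\alpha$ preserves degrees, $\mathcal S(f)$ depends only on $f_1,\dots,f_{d-1}$. By (1),
$$\|\mathcal S\|_{cb}\le\tfrac12(1+\|\nu\|)\,\|\mathcal S_0\|_{cb}.$$

Choose $\delta$ small and then $m$ large, so that the right side of (9) exceeds $\kappa'$ and $\|\mathcal S\|_{cb}\le\gamma/(2d)$. Write
$$\Phi(f)=\mathbb E\bigl(f(\mu_1-\gamma I)\bigr)+\gamma\bigl(f(0)I+\gamma^{-1}\mathcal S(f)\bigr).$$
The first term is integration against a positive density of mass $(1-\gamma)I$, so its cb norm is $1-\gamma$. The second has cb norm at most $\gamma$ by Lemma 2. Thus $\|\Phi\|_{cb}\le1$. ∎

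## 5. The lower bounds

In this section $P=\begin{pmatrix}0&1\\1&0\end{pmatrix}$.

### Proof of Theorem A

Let $M\ge9/5$, and put
$$\kappa=1+\sqrt{1+M},\qquad b=\frac1\kappa,\qquad\varepsilon=\frac{2\kappa-1}{\kappa^2}.$$
Since $\kappa>5/2$, we have $0<\varepsilon<2/3$. Therefore $M(M-\varepsilon)\ge2$, that is,
$$\frac1{M^2}\le\frac12\Bigl(1-\frac\varepsilon M\Bigr).$$

A probability measure on $[-1,1]$ with mean $a$ and second moment $s$ exists whenever $a^2\le s\le1$. Take $a=-1/M$ and $s=\frac12(1-\varepsilon/M)$. Lift this measure through $\zeta\mapsto\operatorname{Re}\zeta$ to a conjugation-invariant probability measure $\lambda$ on $\mathbb T$. Then
$$\int\bar\zeta\,d\lambda=-\frac1M,\qquad\int\bar\zeta^{\,2}\,d\lambda=-\frac\varepsilon M .$$

Let $\nu$ be the image of $-M\bar\zeta\,d\lambda(\zeta)$ under $\zeta\mapsto(\zeta,\bar\zeta)$. It satisfies
$$\|\nu\|=M,\qquad\int d\nu=1,\qquad\int\zeta\,d\nu=-M,\qquad\int\eta\,d\nu=\varepsilon .$$
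On its support, $T_{\zeta,\eta}^2=I=T^2$. Moreover, since $\kappa^2-M=2\kappa$,
$$T+B_1=\begin{pmatrix}0&\kappa^{-1}+\varepsilon\kappa\\ \kappa-M\kappa^{-1}&0\end{pmatrix}=2P .$$
Hence $T^n+B_n=2P^n$ for all $n\ge1$, and
$$h(z)=\operatorname{Re}\bigl[(I+zP)(I-zP)^{-1}\bigr]\ge0 .$$
Proposition 4 gives $K(M)\ge\kappa$, and (2) gives equality. ∎

### Proof of the lower bound in Theorem B

Take $\kappa=67/32$ and $b=1/6$, and let $\nu$ be the point mass at $(-1,-b/\kappa)$. Then
$$(\alpha f)(U,V)=\overline{f\bigl(-V^*,-(b/\kappa)U^*\bigr)}$$
is unital, contractive and multiplicative. Also $B_n=B^n$, where $B=-bP$ is self-adjoint.

Both $T$ and $B$ have spectral radius less than one. By the minimum principle, it suffices to verify $h\ge0$ on $|z|=1$. There $h=\operatorname{Re}R$, where
$$R=(I-zT)^{-1}+\bar zB(I-\bar zB)^{-1}=(I-\bar zB)^{-1}(I-BT)(I-zT)^{-1}.$$
It is enough to show that $\operatorname{Re}R^{-1}\ge0$.

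Put
$$D_0=(I-BT)^{-1}=\operatorname{diag}(d_1,d_2),\qquad d_1=\frac1{1+\kappa b},\quad d_2=\frac1{1+b^2}.$$
Direct multiplication gives
$$D_0+TD_0B=(d_1+d_2-1)I,\qquad(T+B)D_0=(\kappa-b)d_1e_{21}.$$
Since $R^{-1}=(I-zT)D_0(I-\bar zB)$, it follows that
$$\operatorname{Re}R^{-1}=(d_1+d_2-1)I-(\kappa-b)d_1\operatorname{Re}(ze_{21}).$$
The eigenvalues of $\operatorname{Re}(ze_{21})$ are $\pm\frac12$. So this matrix is positive semidefinite exactly when
$$(\kappa-b)(1+b^2)\le2(1-\kappa b^3).$$
For our values, both sides equal $6845/3456$. Proposition 4 gives $K(1)\ge67/32$. ∎

## 6. The upper bound in Theorem B

Let $\alpha$ be a unital contraction and let $\|\Phi\|_{cb}\le1$. By (2), $\kappa=\|\theta\|_{cb}$ is finite. Suppose, for a contradiction, that $\kappa^2\ge27/5$.

Paulsen's similarity theorem [P, Theorem 9.1] gives an invertible $S$ with $\|S\|\|S^{-1}\|=\kappa$ such that $\pi=S\theta(\cdot)S^{-1}$ is completely contractive. By polar decomposition and scaling, we may assume $I\le S\le\kappa I$. The map $\Psi(f)=\pi(\alpha f)^*$ is unital and, by (1), completely contractive. We have
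$$2\Phi=S^{-1}\pi S+S\Psi S^{-1}. \tag{11}$$

**Extremal vectors.** Choose a sequence of matrices $F$ over $A$ with $\|F\|\le1$, and of unit vectors $x,y$, such that
$$\langle\theta(F)x,y\rangle=\langle\pi(F)Sx,S^{-1}y\rangle\to\kappa .$$
We suppress the sequence index and also write $S$ for its amplifications. Necessarily $\|Sx\|\to\kappa$ and $\|S^{-1}y\|\to1$. Hence $Sx-\kappa x\to0$ and $Sy-y\to0$. It follows that $\langle\pi(F)x,y\rangle\to1$, and so
$$\pi(F)x-y\to0,\qquad\pi(F)^*y-x\to0 . \tag{12}$$

Put $G=-\widetilde F$, so that $\|G\|\le1$ and $\Psi(F)=-\pi(G)^*$. Pass to a subsequence along which $\operatorname{Re}\langle\pi(G)y,x\rangle\to r$. Then
$$\operatorname{Re}\langle\Psi(F)x,y\rangle\to-r,\qquad 2\operatorname{Re}\langle\Phi(F)x,y\rangle\to\kappa-r/\kappa . \tag{13}$$
In particular, $1\ge r\ge\kappa^2-2\kappa>3/4$.

**A test using products of length three.** For a linear map $\Xi$ and $s>0$, define
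$$Q_\Xi(s)=s^2\langle\Xi(FGF)x,y\rangle+s\langle\Xi(GF)x,x\rangle-2s\langle\Xi(FG)y,y\rangle-2\langle\Xi(G)y,x\rangle .$$
Suppose $\Xi$ is unital and completely contractive. By the theorems of Arveson and Stinespring [P], $\Xi=J^*\sigma(\cdot)J$ for an isometry $J$ and a $*$-representation $\sigma$ of the ambient $C^*$-algebra. Then
$$Q_\Xi(s)=\bigl\langle\sigma(G)\bigl(s\sigma(F)Jx-2Jy\bigr),\ s\sigma(F)^*Jy+Jx\bigr\rangle .$$
With $c=\operatorname{Re}\langle\Xi(F)x,y\rangle$, this gives
$$|Q_\Xi(s)|^2\le(s^2+4-4sc)(s^2+1+2sc). \tag{14}$$

By (12), for $\Xi=\pi$ the real parts of all four inner products in $Q_\Xi$ tend to $r$. Using (11), $Sx-\kappa x\to0$ and $Sy-y\to0$, we find
$$2\operatorname{Re}Q_\Phi(\kappa)=r\bigl(\kappa^3-\kappa-2\kappa^{-1}\bigr)+\kappa\operatorname{Re}Q_\Psi(1)+o(1).$$
Divide by $\kappa$ and apply (13) and (14):
$$r\Bigl(\kappa^2-1-\frac2{\kappa^2}\Bigr)\le2\sqrt{(4-\kappa^2+2r)\Bigl(2+\frac{1-r}{\kappa^2}\Bigr)}+\sqrt{(5+4r)(2-2r)} .$$

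Since $\kappa^2\ge27/5$ and $r>3/4$, we have
$$\kappa^2-1-\frac2{\kappa^2}>4,\qquad 4-\kappa^2+2r\le2r-\frac75,\qquad 2+\frac{1-r}{\kappa^2}\le\frac{41}{20}.$$
The arithmetic–geometric mean inequality, applied to both square roots, now yields
$$4r\le\frac{15}4\Bigl(2r-\frac75\Bigr)+\frac4{15}\cdot\frac{41}{20}+\frac{5+4r}8+2(2-2r)=4r-\frac{47}{600}.$$
This contradiction completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

The idea of following a norming vector through all powers of $T^*$ is due to Lorist and Schwenninger [LS].

Fix $\|f\|\le1$, put $T=\theta(f)$, and assume $\kappa=\|T\|>1$. Choose a state on $B(H)$ taking the value $\kappa^2$ at $T^*T$. Composing $\theta$ with its GNS representation preserves the hypotheses and $\|T\|$. So we may assume that there are unit vectors $x,y$ with $Tx=\kappa y$ and $T^*y=\kappa x$.

Since $\theta$ is a unital homomorphism, $T$ has spectral radius at most one. Hence the vectors $h_n=T^{*n}x$ satisfy $\|h_n\|=o(\kappa^n)$. We will use the following fact about real sequences:
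$$a_{n+1}\ge\kappa a_n-\beta\ \text{ for all }n,\quad a_n=o(\kappa^n)\quad\Longrightarrow\quad(\kappa-1)a_n\le\beta\ \text{ for all }n. \tag{15}$$
Indeed, $\kappa^{-n}\bigl(a_n-\beta/(\kappa-1)\bigr)$ is nondecreasing and tends to zero.

For $n\ge1$ put $\Lambda_n=2\Phi(f^n)$, so that $\|\Lambda_n\|\le\rho$. The operator $E_n=\Lambda_n^*-T^{*n}=\theta(\alpha(f^n))$ commutes with $T$. Therefore $\langle E_nx,h_n\rangle=\kappa\langle E_ny,h_{n-1}\rangle$. Since $T^{*n}y=\kappa h_{n-1}$, this reads
$$\|h_n\|^2-\langle\Lambda_n^*x,h_n\rangle=\kappa^2\|h_{n-1}\|^2-\kappa\langle\Lambda_n^*y,h_{n-1}\rangle . \tag{16}$$

**The bound in (a).** By (16),
$$\kappa^2\|h_{n-1}\|^2-\|h_n\|^2\le\rho\bigl(\kappa\|h_{n-1}\|+\|h_n\|\bigr).$$
So $\|h_n\|\ge\kappa\|h_{n-1}\|-\rho$. As $\|h_0\|=1$, (15) gives $\kappa\le1+\rho$.

**Sharpness in (a).** Let $0<\rho'<\rho$ and $k=1+\rho'$. Let $W$ be the forward bilateral shift on $\ell^2(\mathbb Z)=\ell^2(\mathbb Z_{\le0})\oplus\ell^2(\mathbb Z_{>0})$, and let $S=I\oplus kI$. Fix $t,\varepsilon\in(0,1)$ and $N\ge1$.

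For $f$ in the bidisc algebra, let $p_f$ be the Taylor polynomial of degree $N$ of $f(\cdot,0)$. Define
$$\theta(f)=Sf(tW,\varepsilon W^*)S^{-1},\qquad(\alpha f)(z,w)=-k\,\overline{p_f(t\bar w/\varepsilon)} .$$
Then $\|\theta\|\ge\|\theta(z)\|=tk$.

With $X=p_f(tW)$ we have $\theta(\alpha f)^*=-kS^{-1}XS$. Since $X$ is block lower triangular,
$$SXS^{-1}-kS^{-1}XS=-\rho'\,(I\oplus-I)\,X\,(I\oplus-I).$$
The Schwarz lemma and Cauchy's estimates give
$$\|f(tW,\varepsilon W^*)-X\|\le\beta\|f\|,\qquad\beta=2\varepsilon+\frac{t^{N+1}}{1-t}.$$
Hence $\|2\Phi\|\le\rho'(1+\beta)+k\beta$. This is at most $\rho$ for small $\varepsilon$ and large $N$. Letting $t\uparrow1$ and $\rho'\uparrow\rho$ proves sharpness.

**Part (b).** By von Neumann's inequality, the map $p\mapsto2\rho^{-1}\Phi(p(f))$ extends to a unital contraction on the disc algebra. The Herglotz–Naimark theorem, applied as in [BOV, Section 3], gives a unitary $Q$ and an isometry $J$ with $\Lambda_n=\rho J^*Q^nJ$ for all $n\ge1$.

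Take real parts in (16) and add $\rho^2/4$. This gives
$$a_n:=\bigl\|Jh_n-\tfrac\rho2Q^{*n}Jx\bigr\|=\bigl\|\kappa Jh_{n-1}-\tfrac\rho2Q^{*n}Jy\bigr\|\qquad(n\ge1).$$
By the triangle inequality,
$$a_{n+1}\ge\kappa a_n-\tfrac\rho2\|\kappa Jx-Q^*Jy\|.$$
Applying (15) at $n=1$, we get
$$(\kappa-1)\bigl\|\kappa Jx-\tfrac\rho2Q^*Jy\bigr\|\le\tfrac\rho2\|\kappa Jx-Q^*Jy\| .$$

After squaring, this inequality is affine in $c=\operatorname{Re}\langle Jx,Q^*Jy\rangle\in[-1,1]$. It therefore also holds at $c=1$ or at $c=-1$. The first case gives $\kappa\le\rho$, and the second gives $\kappa^2-\kappa\le\rho$. This proves (b). ∎
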